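# Network Coding, Index Coding and a Single Discrete Polymatroid

Claude

*Autonomous unpublished manuscript*

**Abstract.** Muralidharan and Rajan characterized the linear fractional solvability of a network by the existence of a suitable representable discrete polymatroid. Their polymatroid depends on the field, the dimensions and the solution. We show that one polymatroid suffices. From a network we construct a discrete polymatroid $\mathbb D$ with two properties. For all $q$ and $t$, the network has a linear solution over $\mathbb F_q$ with its dimensions scaled by $t$ if and only if $t\mathbb D$ is representable over $\mathbb F_q$. For all $s\ge2$, it has a possibly non-linear solution over an alphabet of size $s$ if and only if $\mathbb D$ is entropic in base $s$.

For the linear statement, $\mathbb D$ can be a 2-polymatroid, and this is best possible. There is always a matroid that works for all but finitely many pairs $(q,t)$, but the exceptions cannot always be avoided. Alternatively, the ground set of $\mathbb D$ can have an absolutely bounded size. In the reverse direction, we reduce polymatroid representation to perfect linear index coding with no restriction on the field. It follows that one fixed network, with varying message and edge dimensions, reproduces the linear solvability of every network over every finite field and at every scale.

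## I. Background and Related Work

Network coding was introduced in [1], and its linear form was expressed by polynomial equations in [2]. Dougherty, Freiling and Zeger [3] and Kim and Médard [4] related scalar linear solutions to representable matroids. Muralidharan and Rajan [5, Theorem 1] extended this to fractional network coding (FNC): a linear FNC solution over $\mathbb F_q$ exists exactly when the network is discrete polymatroidal with respect to *some* discrete polymatroid representable over $\mathbb F_q$. That polymatroid records the ranks of the sets of edges in a solution. It is not determined by the network, and it may have to change with the field (Example 1).

Constructions in the opposite direction do produce a single instance. El Rouayheb, Sprintson and Georghiades [6] obtained an index coding problem from a matroid, and Chan and Grant [7] obtained a network from a rank function. The construction of [6] was extended to discrete polymatroids in [5, Theorem 6], for fields larger than a threshold. Network coding and index coding were shown to be equivalent in [6] and [8].

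The work closest to ours is that of Kühne and Yashfe [9]. Their *inflation* enlarges subspaces generically, over an infinite field, until the rank function no longer depends on the initial arrangement. From an instance of a word problem they obtain a finite family of matroids, and the question becomes whether one of them is multi-linear in some dimension. Related constructions treat polynomial equations [10] and entropic matroids [11]. Sun [12] and Chen [13] have shown that rank cones on a fixed ground set are very expressive. These results do not preserve a prescribed finite field and dimension, which is our concern.

The paper is organized as follows. Sections II and III contain the preliminaries and a completion lemma. Section IV treats linear and non-linear solutions together. Section V treats 2-polymatroids, matroids and bounded ground sets. Section VI gives the reverse reduction.

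Our contributions are the following.

- One discrete polymatroid decides the linear solvability of a network over every finite field and at every scale, and also its non-linear solvability over every alphabet (Theorem 1). This reverses the order of the quantifiers in [5, Theorem 1]. It also gives a connection with non-linear solutions, as asked for at the end of [5].
- For linear solvability, one 2-polymatroid suffices (Theorem 2). One matroid suffices up to finitely many exceptions, which in general are unavoidable (Theorem 3).
- For linear solvability, one discrete polymatroid on $r_0$ elements suffices, where $r_0$ is an absolute constant (Theorem 4).
- With a different index coding problem, the field size hypothesis of [5, Theorem 6] can be dropped (Theorem 5). Together with Theorem 4, this yields a universal network (Corollary 1).

The main difference from [3]–[5] is that our polymatroid is not the rank function of the edges. It is built so that every rank which depends on the solution is hidden. In particular, Theorem 3 is consistent with the observation in [5] that the edge subspaces of a vector solution need not represent a matroid.

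***Notations:*** We write $[r]=\{1,\dots,r\}$. For a family of random variables, $V_X$ is the tuple $(V_i)_{i\in X}$. For a family of subspaces, $V_X=\sum_{i\in X}V_i$. All random variables take finitely many values, $q$ is a prime power and $t$ is a positive integer.

## II. Matroids and Discrete Polymatroids

### A. Representable and Entropic Discrete Polymatroids

We identify a discrete polymatroid $\mathbb D$ with its rank function $\rho$, an integer-valued, monotone, submodular set function with $\rho(\emptyset)=0$. It is a *2-polymatroid* if every element has rank at most 2, and a *matroid* if every element has rank at most 1. Monotonicity and submodularity need only be checked on quadruples $X$, $X\cup\{x\}$, $X\cup\{y\}$, $X\cup\{x,y\}$.

The polymatroid $t\mathbb D$ is *representable* over $\mathbb F_q$ if there are subspaces of an $\mathbb F_q$-space with $\dim V_X=t\rho(X)$ for all $X$. Put
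$$\Sigma(\mathbb D)=\{(q,t): t\mathbb D\text{ is representable over }\mathbb F_q\}.$$
For a matroid, this set records the fields and dimensions of its multi-linear representations.

We call $\mathbb D$ *$s$-entropic* if there are random variables with $H(V_X)=\rho(X)$ for all $X$, with logarithms to base $s$. A family of random variables is *linear* over $\mathbb F_q$ if its members are linear functions of one uniform vector over $\mathbb F_q$. Each member then corresponds to the space of linear forms it determines, and entropy in base $q^t$ is dimension divided by $t$. Thus $(q,t)\in\Sigma(\mathbb D)$ exactly when a linear family over $\mathbb F_q$ shows that $\mathbb D$ is $q^t$-entropic.

### B. Completion of a Partial Polymatroid

**Definition 1.** A *partial polymatroid* on $[r]$ is a triple $(\mathcal K,g,d)$. Here $\mathcal K$ is a family of subsets of $[r]$, called *faces*, which contains all singletons and is closed under taking subsets. The number $d$ is a positive integer, and $g:\mathcal K\to\{0,\dots,d\}$ is a polymatroid rank function on the subsets of each face.

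A *model in base $s$* consists of a random variable $E$ with $H(E)=d$ and functions $V_1,\dots,V_r$ of $E$ such that $H(V_F)=g(F)$ for every face $F$.

The next lemma hides the unspecified ranks by letting every non-face recover $E$. It uses the additive secret sharing scheme of [14] and the double Markovity argument of [15].

**Lemma 1.** From a partial polymatroid on $[r]$ one can construct a discrete polymatroid $\mathbb D$ on $2r+1$ elements with the following properties.

1. If there is a model in base $s$ in which $E$ takes at most $s^{2d}$ values, then $\mathbb D$ is $s$-entropic.
2. If $\mathbb D$ is $s$-entropic, then there is a model in base $s$.
3. $(q,t)\in\Sigma(\mathbb D)$ if and only if there is a linear model over $\mathbb F_q$ in base $q^t$.

*Proof.* For each $i\in[r]$, add a twin $i'$ and two faces $\{i'\}$ and $\{i,i'\}$, both of value $g(\{i\})$. Add also an element $0$ that lies in no face. Let $\hat g(X)=g(X)$ if $X$ is a face and $\hat g(X)=d$ otherwise. With $C$ ranging over the minimal non-faces, including $\{0\}$, define
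$$\sigma(X)=2d\sum_C\min\{|X\cap C|,\,|C|-1\},\qquad \rho=\sigma+\hat g .$$

Both summands are monotone, and $\sigma$ is submodular. The function $\hat g$ is submodular on a quadruple if $X\cup\{x,y\}$ is a face. By monotonicity, the same holds if $X\cup\{x\}$ or $X\cup\{y\}$ is a non-face. In the remaining case, some $C\subseteq X\cup\{x,y\}$ contains both $x$ and $y$. Its term in $\sigma$ satisfies the submodular inequality with slack $2d$, while $\hat g$ violates it by at most $d$. Hence $\rho$ defines a discrete polymatroid $\mathbb D$.

(1) Regard $E$ as taking values in an abelian group of order $s^{2d}$. For each $C$, choose shares $(a_{C,i})_{i\in C}$ uniformly among the tuples with sum $E$. Make these choices independently given $E$. Set $Y_0=E$, $V_{i'}=V_i$, and $Y_i=(V_i,(a_{C,i})_{C\ni i})$ for $i\ne0$.

Then $H(Y_X\mid E)=\sigma(X)$. The shares held by a face are independent of $E$, and those held by a non-face determine $E$. So $I(Y_X;E)=\hat g(X)$ and $H(Y_X)=\rho(X)$.

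(2) Let $H(Y_X)=\rho(X)$ and put $E=Y_0$. Then
$$H(E)=d,\qquad H(Y_X\mid E)=\sigma(X),\qquad I(Y_X;E)=\hat g(X).$$
Since $\sigma$ is additive on faces, the variables of a face are independent given $E$.

Let $V_i$ be the conditional law of $Y_i$ given $E$, viewed as a function of $E$. The face $\{i,i'\}$ gives $I(Y_i;Y_{i'}\mid E)=I(Y_i;E\mid Y_{i'})=0$. Hence, almost surely,
$$V_i=\Pr(Y_i=\cdot\mid E,Y_{i'})=\Pr(Y_i=\cdot\mid Y_{i'}).$$
Thus $V_i$ is a function of $Y_{i'}$ as well as of $E$, and
$$g(\{i\})=I(Y_i;V_i)\le H(V_i)\le I(Y_{i'};E)=g(\{i\}).$$
Equality shows that $V_i$ is a function of $Y_i$. For a face $F$, the law of $Y_F$ given $E$ depends only on $V_F$. Therefore $g(F)=I(Y_F;V_F)=H(V_F)$.

(3) Applied to a linear model, with the group $\mathbb F_q^{2td}$, the construction in (1) is linear. Conversely, suppose the family $(Y_i)$ in (2) is linear. The intersection of the spaces of $Y_i$ and $E$ defines a linear variable of entropy $g(\{i\})$. It is a function of both $Y_i$ and $E$, so it is a function of $V_i$. It has the same entropy as $V_i$, so it can replace $V_i$. ∎

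## III. Preliminaries on Network Coding and Index Coding

### A. Network Coding

A network $\mathcal N$ is a finite directed acyclic graph with edge set $\mathcal E$, a non-empty set $\mathcal S\subseteq\mathcal E$ of input edges that generate the messages, and demands at its vertices. Each edge $e$ has a dimension $d_e$. In the $(k_1,\dots,k_m;n)$-FNC setting of [5], the input edges have dimensions $k_i$ and all other edges have dimension $n$. Put $L=\sum_{e\in\mathcal E}d_e$.

List the constraints as pairs $(T_j,o_j)$, $j\in[J]$. There is one pair for each vertex and each edge or message $o_j$ that the vertex sends or demands, and $T_j$ is the set of edges entering that vertex.

A *solution* over an alphabet $\mathcal A$ assigns to each edge a function $\psi_e$ of the messages, with values in $\mathcal A^{d_e}$. An input edge must carry its own message, and each $\psi_{o_j}$ must be a function of $(\psi_e)_{e\in T_j}$. Let $\Sigma(\mathcal N)$ be the set of pairs $(q,t)$ for which there is a solution over $\mathcal A=\mathbb F_q^t$ with all $\psi_e$ linear over $\mathbb F_q$. In the language of [5], this is a linear $(tk_1,\dots,tk_m;tn)$-FNC solution.

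Split each edge $e$ into $d_e$ symbols. Then $(q,t)\in\Sigma(\mathcal N)$ if and only if the free blocks in
$$\Phi\Psi=0\tag{1}$$
can be filled with $t\times t$ matrices over $\mathbb F_q$. The two block matrices are as follows.

- $\Psi$ has a row for each symbol and a column for each message symbol. The rows of the message symbols form an identity matrix, and all other blocks are free.
- $\Phi$ has a column for each symbol, and a row for each $j$ with $o_j\notin T_j$ and each symbol $c$ of $o_j$. This row has $I$ at $c$, free blocks at the symbols of $T_j$, and zeros elsewhere.

**Example 1.** Take messages $a,b,c$ and four edges $w,x,y,z$ that have access to $(a,b)$, $(a,c)$, $(b,c)$ and $(a,b,c)$, respectively. All dimensions are one. The receivers must obtain $c$ from $(w,z)$, $b$ from $(x,z)$ and $a$ from $(y,z)$.

This network is solvable over every field. In any linear solution, $z=Aa+Bb+Cc$ with $A,B,C$ invertible, and $w,x,y$ are equivalent to $Aa+Bb$, $Aa+Cc$, $Bb+Cc$. Their joint rank is $2t$ in characteristic 2 and $3t$ otherwise. So no single polymatroid of edge ranks serves all fields.

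### B. Index Coding

An index coding problem consists of messages and receivers. Each receiver demands one message and knows a set of other messages. Let $c$ be the largest number of receivers with the same side information. A *perfect linear solution of dimension $t$* over $\mathbb F_q$ takes messages in $\mathbb F_q^t$ and broadcasts $tc$ linear forms in them, from which every receiver can decode [6].

## IV. Linear and Non-linear Network Coding and One Discrete Polymatroid

**Theorem 1.** From a network $\mathcal N$ one can construct a discrete polymatroid $\mathbb D$ on $2|\mathcal E|+6J+11$ elements such that

1. $\Sigma(\mathbb D)=\Sigma(\mathcal N)$, and
2. for every $s\ge2$, the network has a solution over an alphabet of size $s$ if and only if $\mathbb D$ is $s$-entropic.

In particular, $\mathcal N$ is solvable but not linearly solvable exactly when $\mathbb D$ is $s$-entropic for some $s$ and $\Sigma(\mathbb D)$ is empty.

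Lemma 1 does not apply to the network directly, since a constraint equates two entropies without giving their value. We first pass to the index code of [8]. We then add independent noise that brings each unknown entropy to a fixed value.

*Proof.* Put $b=\sum_{e\notin\mathcal S}d_e$, $w_j=\sum_{e\in T_j}d_e$ and $d=2L+2LJ$. We define a partial polymatroid with the following $|\mathcal E|+3J+5$ elements.

| element | $Z_e$ | $Z,Z',Z''$ | $B$ | $R$ | $\alpha_j$ | $\beta_j$ | $\gamma_j$ |
|---|---|---|---|---|---|---|---|
| rank | $d_e$ | $L$ | $b$ | $2LJ$ | $w_j+L$ | $b+L$ | $w_j+b+L$ |

The variables named in each of the conditions below, for a fixed $j$, form a face.

- (F1) $R$ and all the $Z_e$ are mutually independent, and $Z$ is equivalent to $Z_{\mathcal E}$.
- (F2) $Z,Z',Z''$ are pairwise independent, and any two determine the third.
- (F3) $B$ and the $Z_e$ with $e\in\mathcal S$ are mutually independent functions of $Z$.
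- (F4) $\alpha_j$ determines $Z_{T_j}$ and is a function of $(Z_{T_j},R)$.
- (F5) $\beta_j$ determines $B$ and is a function of $(B,R)$.
- (F6) $\gamma_j$ is equivalent to $(\alpha_j,\beta_j)$.
- (F7) $Z_{o_j}$ is a function of $\gamma_j$.

The table and these conditions fix an integer entropy $g$ for every subset of every face, and the values of $g$ imply the conditions. The construction below satisfies (F1)–(F6) for arbitrary edge functions $\psi_e$, whether or not they form a solution. So $g$ is consistent and polymatroidal on those faces, and is bounded by $d$. It is polymatroidal on the pairs in (F7) because $d_{o_j}\le L$. Let $\mathbb D$ be given by Lemma 1.

*From a solution to a model.* Give $\mathcal A$ the structure of an abelian group. Take the $Z_e\in\mathcal A^{d_e}$ and $Z'\in\mathcal A^L$ uniform and independent. Put
$$Z=Z_{\mathcal E},\qquad Z''=Z+Z',\qquad B=\bigl(Z_e-\psi_e(Z_{\mathcal S})\bigr)_{e\notin\mathcal S}.$$
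Let $x_j=I(Z_{T_j};B)\in[0,L]$. Choose new, mutually independent variables with values in $\mathcal A^L$: two variables $P_j,P_j'$ of entropy $L-x_j$, and two variables $Q_j,Q_j'$ of entropy $x_j$. They exist by the continuity of entropy. Let $R$ be the tuple of all of them, and set
$$\alpha_j=(Z_{T_j},P_j,Q_j),\qquad \beta_j=(B,P_j,Q_j'),\qquad\gamma_j=(\alpha_j,\beta_j).$$
Then
$$H(\gamma_j)=(w_j+b-x_j)+(L-x_j)+2x_j=w_j+b+L .$$
The other entries of the table and (F1)–(F6) are immediate.

If $\psi$ is a solution, then $(B,Z_{T_j})$ determines $\psi_e(Z_{\mathcal S})$ for $e\in T_j$. It therefore determines $\psi_{o_j}(Z_{\mathcal S})$, and hence $Z_{o_j}$. This is (F7).

The variable $E=(Z,Z',R)$ has entropy $d$ and at most $s^{2d}$ values. For a linear solution, $tx_j$ is an integer, so the new variables can be uniform vectors over $\mathbb F_q$. The model is then linear.

*From a model to a solution.* As in [16], (F2) forces $Z$ to be uniform. Indeed, any values $z,z''$ occur together with some $z'$, and then $\Pr(z)\Pr(z')=\Pr(z')\Pr(z'')$. By (F1), each $Z_e$ is therefore uniform on $s^{d_e}$ values, which we identify with $\mathcal A^{d_e}$.

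By (F4)–(F7), $Z_{o_j}$ is a function of $(Z_{T_j},B,R)$. Since $R$ is independent of $Z$ and $B$ is a function of $Z$, fixing a value of $R$ shows that $Z_{o_j}$ is a function of $(Z_{T_j},B)$.

By (F3), the pair $(B,Z_{\mathcal S})$ has entropy $L$, so it determines $Z$. Fix a value of $B$. Every value of $Z_{\mathcal S}$ still occurs, and each $Z_e$ becomes a function $\psi_e(Z_{\mathcal S})$. These functions form a solution. In a linear model we fix $B=0$, and the solution is linear.

Both assertions now follow from Lemma 1. ∎

## V. Linear Network Coding and Restricted Discrete Polymatroids

### A. Construction of a Partial Polymatroid from Matrix Equations

A *unit system* consists of a finite set $\mathcal U$ of variables, one of which is called $\mathbf 1$, and equations of the forms
$$UU'=U''\qquad\text{and}\qquad\sum_{i=1}^p\epsilon_iU_i=0\quad(\epsilon_i=\pm1,\ p\ge3).$$
A solution assigns a matrix $G_U\in GL_t(\mathbb F_q)$ to each $U\in\mathcal U$, with $G_{\mathbf 1}=I$.

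Consider finitely many polynomial equations with integer coefficients in non-commuting variables $X_i$, and fix integers $\xi_i$. Substitute
$$X_i=\xi_i\mathbf 1+U_i-U_i',\tag{2}$$
expand, and introduce a new variable for each product. After short sums are lengthened by $\mathbf 1-\mathbf 1$, the result is a unit system. Each of its solutions gives a solution of the original equations.

If $q^t>2$, every solution of the original equations arises in this way, because every matrix is a difference of two invertible matrices [17]. To see this, write a singular matrix as $PNQ=P(N+I)Q-PQ$, with $P,Q$ invertible and $N$ nilpotent. Write an invertible matrix as $X=X\theta-X(\theta-I)$, where $\theta\ne0,I$ lies in a copy of $\mathbb F_{q^t}$ in the matrix ring. If $q^t=2$ and $\xi\bmod 2$ is a solution, then that solution arises by setting every unit equal to 1.

We now use a variant of the von Staudt construction; compare [10]. Form a simple graph whose edges have labels in $\{h,v\}\cup\mathcal U$, with one component for each equation.

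- For $UU'=U''$, take vertices $O,P_1,P_2,Q_1,Q_2$. The edges $OP_i$ have label $h$ and the edges $OQ_i$ have label $v$. The edges $P_1Q_1$, $P_2Q_1$, $P_2Q_2$, $P_1Q_2$ have labels $U$, $\mathbf 1$, $U'$, $U''$, respectively.
- For $\sum\epsilon_iU_i=0$, take vertices $P_i,Q_i$ with $i\in\mathbb Z/p$. The edges $P_{i-1}P_i$ and $Q_{i-1}Q_i$ have label $h$, and $P_iQ_i$ has label $v$. An edge with label $U_i$ joins $P_{i-1}$ to $Q_i$ if $\epsilon_i=1$, and joins $Q_{i-1}$ to $P_i$ if $\epsilon_i=-1$.

Define a partial polymatroid $(\mathcal K,g,3)$ on the labels and the vertices. Its faces are the subsets of the sets $\{h,v,U\}$, for $U\in\mathcal U$, and $\{h,v,\ell,P,Q\}$, for an edge $PQ$ with label $\ell$. On a face, $g$ is the rank function of the simple matroid of rank at most 3 whose only dependent triples are those of the forms $\{h,v,U\}$ and $\{\ell,P,Q\}$. Each of these matroids is graphic.

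**Lemma 2.** There are subspaces over $\mathbb F_q$ with $\dim V_F=t\,g(F)$ for all faces $F$ if and only if the unit system has a solution in $GL_t(\mathbb F_q)$. The subspaces obtained from a solution lie in $\mathbb F_q^{3t}$. In both directions,
$$\dim(V_U+V_{U'})=t+\operatorname{rank}(G_U-G_{U'}).\tag{3}$$

*Proof.* Fix invertible matrices $G_U$ with $G_{\mathbf 1}=I$. A *drawing* assigns a pair $(x_P,y_P)$ of $t\times t$ matrices to each vertex. The difference along an edge with label $h$, $v$ or $U$ must be $(\lambda,0)$, $(0,\lambda)$ or $(G_U\lambda,\lambda)$, respectively, for an invertible $\lambda$ that may depend on the edge.

We claim that a drawing exists exactly when $G$ is a solution. In a component of the first kind, a translation gives $O=(0,0)$, $P_i=(x_i,0)$ and $Q_i=(0,-y_i)$, with $x_i,y_i$ invertible. The remaining conditions are
$$x_1=G_Uy_1,\quad x_2=y_1,\quad x_2=G_{U'}y_2,\quad x_1=G_{U''}y_2 .$$
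They can be met exactly when $G_UG_{U'}=G_{U''}$. In a component of the second kind, a translation gives $P_i=(x_i,0)$ and $Q_i=(x_i,\lambda)$, with $\lambda$ invertible. The remaining conditions are $x_i-x_{i-1}=\epsilon_iG_{U_i}\lambda$. They can be met exactly when $\sum\epsilon_iG_{U_i}=0$.

Given a drawing, the column spans of
$$u_h=\begin{bmatrix}I\\0\\0\end{bmatrix},\quad u_v=\begin{bmatrix}0\\I\\0\end{bmatrix},\quad u_U=\begin{bmatrix}G_U\\I\\0\end{bmatrix},\quad u_P=\begin{bmatrix}x_P\\y_P\\I\end{bmatrix}\tag{4}$$
have the required ranks and satisfy (3).

Conversely, suppose the subspaces are given. The faces $\{h,v,U\}$ allow us to choose bases of $V_h$ and $V_v$ in which each $V_U$ has the form (4), with $G_U$ invertible and $G_{\mathbf 1}=I$. The space $V_h\oplus V_v\oplus V_P$ is the same for adjacent vertices, hence for all vertices of a component. Extending the basis for each component puts every $V_P$ in the form (4).

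For an edge $PQ$ with label $\ell$, the columns of $u_P-u_Q$ span $(V_P+V_Q)\cap(V_h+V_v)$. This intersection has dimension $t$ and contains $V_\ell$, so it equals $V_\ell$. Hence we have a drawing. ∎

### B. 2-Polymatroids

**Theorem 2.** From a network $\mathcal N$ one can construct a 2-polymatroid $\mathbb D$ with $\Sigma(\mathbb D)=\Sigma(\mathcal N)$. The size of its ground set is polynomial in $L$ and $J$.

In (4), every set that contains $h$ and $v$ has a known rank. So it is enough for each non-face to reveal $u_h$ and $u_v$. Each new element will hold one share of some $u_i$ and one share of $u_h$ or $u_v$.

*Proof.* Let $\xi$ be a solution of (1) for $(q,t)=(2,1)$ if there is one, and let $\xi=0$ otherwise. Applying (2) to (1) gives a unit system that is solvable exactly for $(q,t)\in\Sigma(\mathcal N)$. Add one unused variable to $\mathcal U$, and form $(\mathcal K,g,3)$.

*The construction.* Let $\mathcal I$ consist of $\mathcal U$, the vertices, and a new index $0$ that lies in no face. Let $C$ range over the minimal non-faces contained in $\mathcal I$. Each has at most four elements. Every index lies in some $C$, thanks to the unused variable.

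The ground set of $\mathbb D$ consists of $h$, $v$ and all quadruples
$$(i,C,\ell,c),\qquad i\in C,\quad \ell\in\{h,v\},\quad c\in\{1,2,3\}.$$
It has polynomial size, since (1) is quadratic. The *wire* $W_i$ is the set of quadruples with first entry $i$. A *trigger* for $\ell$ is a set $\{(i,C,\ell,c):i\in C\}$. Each quadruple lies in one wire and one trigger.

For a subset $X$ of the ground set, put $F(X)=\{i:W_i\subseteq X\}$. Let $\Lambda(X)$ be the set of $\ell\in\{h,v\}$ such that $X$ contains $\ell$ or a trigger for $\ell$. If $F(X)$ is a face, then so is $F(X)\cup\Lambda(X)$. If not, then $X$ contains three disjoint triggers for each of $h$ and $v$.

Extend $g$ to all sets containing $\{h,v\}$, giving the value 2 to subsets of $\{h,v\}\cup\mathcal U$ and the value 3 to the others. This agrees with $g$ on faces. With $\Delta$ ranging over all wires and triggers, define
$$\sigma(X)=\sum_\Delta\min\{|X\cap\Delta|,|\Delta|-1\},\qquad \rho(X)=\sigma(X)+g\bigl(F(X)\cup\Lambda(X)\bigr).$$

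*A rank formula.* Take arbitrary $3t\times t$ matrices $u_i$, for $i\in\mathcal I\cup\{h,v\}$. Assign $u_i$ to the wire $W_i$, and $u_\ell$ to each trigger for $\ell$. For each $\Delta$, adjoin to $\mathbb F_q^{3t}$ a new direct summand of dimension $t(|\Delta|-1)$. Split a basis of it into blocks of $t$ columns, and give one block to each element of $\Delta$ except the last. Give the last element the block that makes their sum equal to the matrix assigned to $\Delta$.

Let $Y_x$ be spanned by the two blocks given to the quadruple $x$. Let $Y_h,Y_v$ be spanned by $u_h,u_v$. Any $|\Delta|-1$ blocks of $\Delta$ are independent modulo $\mathbb F_q^{3t}$, and the remaining block adds exactly the assigned matrix to the span. Therefore
$$\dim Y_X=t\sigma(X)+\operatorname{rank}\,[\,u_i: i\in F(X)\cup\Lambda(X)\,].\tag{5}$$

*The function $\rho$ is a 2-polymatroid.* Fix $X,x,y$, and use (5) with $q=2$ and $t=1$. If $F=F(X\cup\{x,y\})$ is a face, choose the $u_i$ to represent the graphic matroid on $F\cup\{h,v\}$. Otherwise $\Lambda(X)=\{h,v\}$, since two elements cannot meet three disjoint triggers. In that case use (4) with all $G_U=1$ and all coordinates zero, treating $0$ as a vertex.

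In both cases, $\rho$ agrees with (5) on all sets between $X$ and $X\cup\{x,y\}$. Hence $\rho$ is monotone and submodular, and singletons have rank at most 2.

*From a solution to a representation.* Take the matrices (4) from a drawing, with $x_0=y_0=0$. Then (5) gives $\dim Y_X=t\rho(X)$ for every $X$.

*From a representation to a solution.* Let $(Y_x)$ represent $t\mathbb D$. Put $E=Y_{W_0}$, $V_h=Y_h$, $V_v=Y_v$, and $V_i=Y_{W_i}\cap E$ for $i\in\mathcal I\setminus\{0\}$. Take a face $F\subseteq\mathcal I$ and a set $\Lambda\subseteq\{h,v\}$, and let $X=\Lambda\cup\bigcup_{i\in F}W_i$. This set contains no trigger, so
$$\dim\bigl((Y_X+E)/E\bigr)=t\sigma(X)=t\sum_{i\in F}\sigma(W_i).$$
It follows that $V_h,V_v\subseteq E$, and that the spaces $Y_{W_i}$ with $i\in F$ are independent modulo $E$. Hence $Y_X\cap E=V_{F\cup\Lambda}$, and
$$\dim V_{F\cup\Lambda}=t\rho(X)-t\sigma(X)=t\,g(F\cup\Lambda).$$
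By Lemma 2, $(q,t)\in\Sigma(\mathcal N)$. ∎

**Remark 1.** Choosing $\xi$ requires a finite search for a scalar binary solution. If this search is omitted and $\xi=0$ is used, the equivalence still holds for every $(q,t)\ne(2,1)$.

### C. Matroids

**Lemma 3.** Let $\Sigma'\subseteq\Sigma$ be sets of pairs $(q,t)$, each closed under addition of $t$ for fixed $q$. Suppose that, for all $a\ge1$,
$$(q,t)\in\Sigma\Rightarrow(q^a,t)\in\Sigma,\qquad (q^a,t)\in\Sigma'\Rightarrow(q,at)\in\Sigma'.$$
If the two sets agree for $q>q_0$, then $\Sigma\setminus\Sigma'$ is finite.

*Proof.* Fix $q\le q_0$ for which $A=\{t:(q,t)\in\Sigma\}$ is non-empty. Choose $t_1,\dots,t_p\in A$ with the same greatest common divisor as $A$. Every sufficiently large $t\in A$ can be written as $\sum a_it_i$ with all $q^{a_i}>q_0$. Each $(q^{a_i},t_i)$ lies in $\Sigma$, hence in $\Sigma'$. So $(q,a_it_i)\in\Sigma'$ for all $i$, and $(q,t)\in\Sigma'$. ∎

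**Theorem 3.** For every network $\mathcal N$ there is a matroid $\mathbb M$ such that $\Sigma(\mathbb M)\subseteq\Sigma(\mathcal N)$ and $\Sigma(\mathcal N)\setminus\Sigma(\mathbb M)$ is finite. There is a network for which no matroid satisfies $\Sigma(\mathbb M)=\Sigma(\mathcal N)$.

*Proof.* Take $\mathbb D$ from Theorem 2, and let $\mathbb M$ be its natural matroid [18], [19]. The ground set of $\mathbb M$ has $\rho(\{i\})$ copies of each element $i$. If $\bar S$ denotes the set of all copies of elements of $S$, its rank function is
$$\Upsilon(X)=\min_S\{\rho(S)+|X\setminus\bar S|\},$$
and $\Upsilon(\bar S)=\rho(S)$. Hence $\Sigma(\mathbb M)\subseteq\Sigma(\mathbb D)$.

For large fields, the reverse inclusion follows from the usual general position argument. Let $(V_i)$ represent $t\mathbb D$. Give each copy of $i$ a list of $t$ vectors of $V_i$ with indeterminate coordinates. The vectors of $X$ always span at most $t\Upsilon(X)$ dimensions.

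By Rado's theorem [19], a finite family of subspaces has independent representatives if every subfamily spans at least as many dimensions as it has members. For independent $X$ we have $|X\cap\bar S|\le\rho(S)$ for all $S$. So the vectors of $X$ have a minor of order $t|X|$ that is a non-zero polynomial, of degree at most one in each indeterminate.

If $q$ exceeds the number of independent sets, the product of these minors is non-zero at some point over $\mathbb F_q$. That point represents $t\mathbb M$. Lemma 3 now applies, by direct sums, extension of scalars and restriction of scalars.

For the second assertion we use [20]: for any finite set of integer polynomials, some network is scalar linearly solvable over exactly those finite fields in which the polynomials have a common root. For the polynomial $5x-1$, we get $(2,1),(3,1)\in\Sigma(\mathcal N)$ and $(5,1)\notin\Sigma(\mathcal N)$. By Tutte's theorem [19], a matroid representable over $\mathbb F_2$ and $\mathbb F_3$ is representable over every field. ∎

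Thus the number 2 in Theorem 2 cannot be lowered.

### D. Ground Sets of Bounded Size

A *diagram* is a finite list of vector spaces and unknown linear maps between them, subject to finitely many polynomial relations with integer coefficients.

**Lemma 4.** There is one diagram with the following property. From any network $\mathcal N$ one can compute positive integers $\delta_a$, one for each space, such that the diagram can be realized over $\mathbb F_q$ with dimensions $t\delta_a$ if and only if $(q,t)\in\Sigma(\mathcal N)$.

*Proof.* See the Appendix. ∎

**Theorem 4.** There is an absolute constant $r_0$ such that, from any network $\mathcal N$, one can construct a discrete polymatroid $\mathbb D$ on $r_0$ elements with $\Sigma(\mathbb D)=\Sigma(\mathcal N)$.

*Proof.* Put $\delta=\sum_a\delta_a\ge2$. Regard the maps of Lemma 4 as square matrices on the direct sum of the spaces. Introduce orthogonal idempotents $\pi_a$ with sum $I$, and use $\pi_a$ as the identity of space $a$. For each map $X$ from space $a$ to space $b$, impose $X=\pi_bX\pi_a$. We obtain a fixed system of equations in matrices of size $t\delta$, together with the conditions $\operatorname{rank}\pi_a=t\delta_a$.

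Apply (2) with $\xi=0$, writing $\pi_a=U_a-U_a'$. No solution is lost, since $q^{t\delta}>2$. Take the partial polymatroid $(\mathcal K,\delta g,3\delta)$, and add the faces $\{U_a,U_a'\}$ with values $\delta+\delta_a$. By Lemma 2 and (3), applied with block size $t\delta$, it has a linear model over $\mathbb F_q$ in base $q^t$ exactly when $(q,t)\in\Sigma(\mathcal N)$. Its ground set does not depend on $\mathcal N$. Lemma 1 completes the proof. ∎

## VI. Linear Index Coding and Representation over Every Finite Field

The next reduction is in the spirit of [6] and [7]. We give a direct construction whose shape depends only on the size of the ground set.

**Theorem 5.** From a discrete polymatroid $\mathbb D$ of positive rank one can construct an index coding problem with the following property. For all $q$ and $t$, it has a perfect linear solution of dimension $t$ over $\mathbb F_q$ if and only if $(q,t)\in\Sigma(\mathbb D)$.

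*Proof.* Let $k=\rho([r])$. Take a block $x$ of $k$ messages and, for each $i$, a block $y_i$ of $\rho(\{i\})$ messages. For each $S\subseteq[r]$, take blocks $z_S$ and $w_S$ of $\rho(S)$ and $k-\rho(S)$ messages. Let $c$ be the number of messages outside $x$. There are three kinds of receivers.

- Each message outside $x$ is demanded with side information $x$.
- For each $S$, each message of $(y_i)_{i\in S}$ is demanded with side information $z_S$.
- For each $S$, each message of $x$ is demanded with side information $(y_i)_{i\in S}$ and $w_S$.

The largest number of receivers with the same side information is $c$. Under a linear code $f$, a receiver can decode exactly when its demand is a function of its side information on $\ker f$.

Let $f$ be a perfect linear solution. Then $\dim\ker f\ge tk$, and the receivers of the first kind force equality. Let $V_i$ be the span of the coordinates of $y_i$, viewed as linear forms on $\ker f$. The second kind gives $\dim V_S\le t\rho(S)$. The third kind gives $\dim V_S\ge tk-t(k-\rho(S))$. So $(V_i)$ represents $t\mathbb D$.

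Conversely, represent $t\mathbb D$ by spaces $V_i$ of linear forms in $x$. Choose linear maps $Y_i$, $Z_S$, $W_S$ whose coordinates are bases of $V_i$, of $V_S$ and of a complement of $V_S$. Broadcast all the differences $y_i-Y_ix$, $z_S-Z_Sx$ and $w_S-W_Sx$. This code has length $tc$, and on its kernel every demand is determined by the side information. ∎

**Corollary 1.** There is one directed acyclic graph, with fixed input edges and demands, that has the following property. For every network $\mathcal N$ there are integers $k_1,\dots,k_m\ge0$ and $n\ge1$ such that, for all $q$ and $t$, this graph has a linear $(tk_1,\dots,tk_m;tn)$-FNC solution over $\mathbb F_q$ if and only if $(q,t)\in\Sigma(\mathcal N)$.

*Proof.* Apply Theorem 5 to the polymatroid of Theorem 4. Draw the index coding problem as a network, with one input edge for each block and one bottleneck edge for the broadcast. Use one receiver vertex of the first kind, and two receiver vertices for each $S$. Take $n=c$, which is at least the size of each block. The graph and its demands depend only on $r_0$. ∎

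**Remark 2.** Lemma 3 also sharpens [5, Theorem 6] for the index coding problem $\mathcal I_{\mathbb D}$ defined there. By [5, Theorems 4 and 6], the pairs $(q,t)$ for which $\mathcal I_{\mathbb D}$ has a perfect linear solution lie in $\Sigma(\mathbb D)$, and include all its members with $q>N(\mathbb D)$. Hence, for each $\mathbb D$, the equivalence fails for only finitely many pairs $(q,t)$.

## VII. Discussion

Networks, perfect index coding, discrete polymatroids, 2-polymatroids and discrete polymatroids on $r_0$ elements all give rise to exactly the same sets of pairs $(q,t)$. Matroids give the same sets only up to finitely many pairs.

The polymatroids in Theorems 1, 2 and 4 are different, and only the first is shown to describe non-linear solutions. We have not proved that a 2-polymatroid, or a polymatroid on a bounded ground set, can describe linear and non-linear solutions at once. We have also not determined the least possible value of $r_0$.

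## Appendix: Proof of Lemma 4

The notation here is local to the Appendix. The idea is to store the patterns of $\Phi$ and $\Psi$ in the binary digits of a few dimensions. Each step adds a fixed number of spaces, maps and relations. Doubling and parity relations similar to those in Step 3 are used in [12] for a different purpose.

**Step 1: Nilpotency.** Let $S$ act on a space $C$ of dimension $tM$, with $\operatorname{rank}S\ge t(M-1)$. Then $\operatorname{rank}S^b\ge t(M-b)$. Add a space $G$ of dimension $tM(M+1)/2$ and maps $\mu:C\to G$, $\nu:G\to C$ and $X,Y:G\to G$, with
$$\nu\mu=1,\qquad Y\mu=0,\qquad YX\mu=\mu S,\qquad (YX)X=X(YX).$$
These relations can be satisfied if and only if $S^M=0$.

Suppose they hold. Then $YX^b\mu=X^{b-1}\mu S$ for $b\ge1$. Hence $Y^bX^b\mu=\mu S^b$ and $Y^{b+1}X^b\mu=0$. Since $\mu$ is injective,
$$\dim\ker Y^{b+1}-\dim\ker Y^b\ge\operatorname{rank}S^b .$$
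Summing over $0\le b\le M$ gives $\dim G\ge tM(M+1)/2+\operatorname{rank}S^M$. So $S^M=0$.

Conversely, if $S^M=0$, then $\operatorname{rank}S^b=t(M-b)$ for $b\le M$. Take $G=\bigoplus_{b<M}S^bC$. Let $X$ send summand $b$ to summand $b+1$ by $S$, and vanish on the last summand. Let $Y$ send summand $b+1$ to summand $b$ by inclusion, and vanish on summand $0$. Let $\mu$ and $\nu$ be the inclusion of, and the projection onto, summand $0$. Then $YX$ acts as $S$ on each summand, and the relations hold.

**Step 2: Registers.** Fix a space $T$ of dimension $t$. A *register of length $M$* is a space $C$ of dimension $tM$ with maps $\iota:T\to C$, $\varepsilon:C\to T$ and $S,R:C\to C$ such that
$$\iota\varepsilon+SR=1,\qquad R\iota=0,\qquad SRS=S,\qquad S^M=R^M=0 .$$
The first relation shows that $S$ and $R$ have rank at least $t(M-1)$. So Step 1 imposes $S^M=R^M=0$ by relations that do not involve $M$.

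Write $x^bv=S^b\iota v$. Since $C=\iota T+SC$ and $S^M=0$, counting dimensions gives $C=\bigoplus_{b<M}x^bT$. In particular, $\ker S=x^{M-1}T$. Write $y_b\in T$ for the coordinates of $y\in C$.

The relations $R\iota=0$ and $SRS=S$ give $(Ry)_b=y_{b+1}$ for $b<M-1$. It follows that $(Ry)_{M-1}=(R^My)_0=0$. Thus $S$ and $R$ are the two shifts of $T^M$, and $\varepsilon y=y_0$. Conversely, these maps satisfy the relations.

**Step 3: Words.** Let $C$ be a register of length $\ell$, and let $w\in\{0,1\}^\ell$. We force a map $\Pi:C\to C$ to equal the projection
$$\Pi_w(x^bv)=w_b\,x^bv\qquad(0\le b<\ell).$$
Put $a=2^\ell+\sum_bw_b2^b$. Add a register $C'$ of length $a+1$, whose maps are marked by primes. Add maps $H,O:C'\to C'$, $\kappa:T\to C'$, $\eta:C'\to T$ and $\Theta:C\to C'$, with
$$\begin{aligned}
R'H&=HR'^2, & \varepsilon'H&=\varepsilon'(1+R'),\\
O\iota'&=0, & OS'&=S'(1-O),\\
S'\kappa&=0, & \eta\kappa&=1,\\
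\Theta\iota&=\kappa, & \Theta S&=H\Theta RS,\\
\Theta\Pi&=O\Theta .
\end{aligned}$$

The first line says that $(Hy)_b=y_{2b}+y_{2b+1}$, where coordinates beyond $a$ are zero. Equivalently, $H(x^bv)=x^{\lfloor b/2\rfloor}v$. The second line says that $O(x^bv)=(b\bmod2)\,x^bv$. The third says that $\kappa v=x^a\gamma v$ for an invertible map $\gamma$ of $T$. The fourth then says that
$$\Theta(x^bv)=x^{\lfloor a/2^b\rfloor}\gamma v\qquad(0\le b<\ell).$$
These exponents are distinct, so $\Theta$ is injective. The exponent $\lfloor a/2^b\rfloor$ has parity $w_b$. Hence the last line says that $\Pi=\Pi_w$. Conversely, the maps just described satisfy all the relations. The word $w$ enters only through dimensions.

**Step 4: The network.** Pad $\Phi$ and $\Psi$ in (1) with zero blocks to size $N\times N$, with indices $0,\dots,N-1$. Take a register $C$ of length $\ell=2N^3$. Add maps $A,B:C\to C$ and $\tau:T\to C$ with
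$$AS=SA,\qquad BS=SB,\qquad(1-S)\tau=\iota .$$
Then $\tau v=\sum_bx^bv$. The maps $A$ and $B$ are multiplications by arbitrary polynomials modulo $x^\ell$ whose coefficients are $t\times t$ matrices.

Let $P$ be one of $A$, $B$, $AB$, and let $w'\le w$ be two words. The relation
$$\Pi_wP\iota=\Pi_{w'}\tau$$
says that the coefficient of $x^b$ in $P$ is $w'_bI$ whenever $w_b=1$. Six copies of Step 3 therefore let us declare each coefficient of $A$, $B$ and $AB$ to be $0$, $I$ or free. Prescribe
$$A=\sum_{i,j}\Phi_{ij}\,x^{\,j+2Ni},\qquad B=\sum_{j,k}\Psi_{jk}\,x^{\,N-1-j+2N^2k}.$$

In $AB$, the product $\Phi_{ij}\Psi_{j'k}$ occurs with exponent
$$(N-1+j-j')+2Ni+2N^2k<\ell .$$
The first term lies between $0$ and $2N-2$, so the exponent determines $j-j'$, $i$ and $k$. Hence the coefficient of $x^{N-1+2Ni+2N^2k}$ is $(\Phi\Psi)_{ik}$. Declare these coefficients of $AB$ to be zero, and leave the others free.

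The diagram is now realizable exactly when (1) is solvable. Its spaces, maps and relations do not depend on $\mathcal N$, and each dimension is $t$ times an integer computed from $\mathcal N$. ∎
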